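\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\PIII{\mathrm{P}_{\mathrm{III}}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\hE{\widehat E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The limit set of $\PIII$]{The limit set of the third Painlev\'e transcendents and the distribution of their poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit set at infinity, in the space of initial values, of the solutions of the generic third Painlev\'e equation. Apart from the rational solutions and those of Bessel type, all solutions have the same limit set: the union of the energy curves that satisfy Boutroux's equations for some direction. We also prove that every solution has $cr^2+o(r^2)$ poles of modulus at most $r$ in any given sector, with an explicit constant $c$. If the opening exceeds $3\pi$, then $c$ vanishes only for rational and Bessel-type solutions. No condition is imposed on the parameters or on the monodromy data.
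\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The third Painlev\'e equation
$$
\PIII:\quad y''=\frac{y'^2}{y}-\frac{y'}{x}+\frac{\alpha y^2+\beta}{x}+\gamma y^3+\frac{\delta}{y}
$$
arises in the Ising model and in reductions of the sine-Gordon equation \cite{MTW,FIKN}. We study all of its solutions as $x=re^{i\theta}\to\infty$ in the generic case $\gamma\delta\neq0$. After rescaling $x$ and $y$, we take $\gamma=1$ and $\delta=-1$, while $\alpha,\beta\in\C$ are arbitrary. Solutions are usually branched at the origin, so $\theta$ ranges over the real line.

Joshi and Radnovi\'c \cite{JR}, following the work of Duistermaat and Joshi on the first equation \cite{DJ}, studied this limit in Okamoto's space of initial values \cite{Ok}. Their main results say that the limit set of a solution is non-empty, compact, connected and invariant under the autonomous flow, and that a non-rational solution has infinitely many poles and zeroes. They do not identify the limit set or count the poles.

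More is known for particular classes of solutions. Shimomura \cite{Sh22} obtained elliptic asymptotics of the kind introduced by Boutroux \cite{Bo}; see \cite[Chapter 16]{FIKN} for Novokshenov's earlier results in the sine-Gordon case. Shimomura's formulae include the phase, which we do not compute. They hold in strips of bounded width about the rays with $\theta\notin\frac\pi2\Z$, provided that certain monodromy data do not vanish. The tronqu\'ee solutions, which tend to a constant in a half-plane, are described in \cite{LDT,Xia}. For arbitrary solutions, the number of zeroes in a sector has finite order of growth \cite{Sa}; see \cite{Sh13} for finer upper bounds under an additional hypothesis.

The autonomous limit of $\PIII$ has a first integral $E$, the energy, given by $y'^2=y^4+2Ey^2+1$. Boutroux's equations select one value $E_\theta$ for each direction $\theta$, and these values trace a Jordan curve $B$ through the singular values $\pm1$. We call a solution \emph{classical} if it is rational or of Bessel type (Definition \ref{def:classical}). We prove the following.

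\begin{itemize}
\item \emph{The energy along rays:} By Theorem \ref{th:rays}, the energy of every solution has a limit $\hE(\theta)$ along every ray. It equals $E_\theta$, except on a family of disjoint half-planes, in each of which the solution is tronqu\'ee (Proposition \ref{prop:trunc}). By Theorem \ref{th:rigid}, $\hE$ is constant on an interval longer than $3\pi$ only if the solution is classical.

\item \emph{The limit set:} Theorem \ref{th:limit} shows that the limit set of every non-classical solution is exactly $E^{-1}(B)$. It therefore depends neither on the solution nor on $\alpha,\beta$. It is already attained in each sector of opening $7\pi$.

\item \emph{Numbers of poles and zeroes:} Theorem \ref{th:poles} shows that the number of poles with $2\le|x|\le r$ and $\theta\in I$ is
$$
r^2\int_I\frac{d\theta}{A(\hE(\theta))}+o(r^2),
$$
where $A(E)$ is the area of a period parallelogram, and that the same holds for zeroes. If $I$ is longer than $3\pi$, both numbers are bounded for rational solutions, of order $r$ for solutions of Bessel type, and of order $r^2$ for all others. Corollary \ref{cor:growth} gives the exact exponential rate of growth of the modified transcendents $y(e^s)$.
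\end{itemize}

The proofs use neither isomonodromy nor the estimates of \cite{JR}. We interpolate between two Hamiltonians to obtain an energy which is smooth at all poles and zeroes, and we average its derivative over discs. The averaged equation is driven by a strictly monotone map of the plane, and this forces convergence.

Several ingredients have antecedents. Auxiliary functions that remain finite at poles are used in proofs of the Painlev\'e property and of growth estimates \cite{HL,Sh04}. The slow modulation of the energy was studied for the first two equations by Joshi and Kruskal \cite{JK}. Our monotone map is the gradient of a regularised area, a functional used by Eynard and Oukassi \cite{EO} to construct Boutroux curves. Strings of poles, and their removal by B\"acklund transformations, come from Steinmetz's work on the second and fourth equations \cite{St11,St16}.

Section \ref{s:space} describes the space of initial values and Section \ref{s:special} the special solutions. Section \ref{s:inf} bounds the energy, Section \ref{s:rays} finds its limits, and Section \ref{s:sing} treats the directions in which the limit is a singular value. The limit set and the poles are the subject of Section \ref{s:limit}. Appendix \ref{app:calc} contains some calculations and Appendix \ref{app:not} lists the notation.

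\section{Space of initial values of $\PIII$}\label{s:space}

Every solution of $\PIII$ is a meromorphic function of $s=\log x=\sigma+i\theta$ on the whole plane \cite{HL,GLS}. For a compact interval $I$, we write $S_I=\{x\mid r\ge2,\ \theta\in I\}$ and call this set a \emph{sector}. A limit or estimate in an open range of directions is understood to be uniform in each sector contained in that range.

\subsection{A system equivalent to $\PIII$}
With $v=y'/y$, the equation becomes
\begin{equation}\label{eq:system}
y'=yv,\qquad v'=y^2-y^{-2}+\frac{\alpha y+\beta y^{-1}-v}{x}.
\end{equation}
Put $P=xy$, $Q=x/y$, $p=xv$ and $D=d/ds$. Then
$$
DP=P(1+p),\qquad DQ=Q(1-p),\qquad Dp=\alpha P+\beta Q+P^2-Q^2.
$$
It follows that the two Hamiltonians
$$
h_\pm=\tfrac12\left((p\pm1)^2-(P+\alpha)^2-(Q-\beta)^2\right)
$$
satisfy
\begin{equation}\label{eq:h}
h_+-h_-=2p,\qquad Dh_+=2Q(\beta-Q),\qquad Dh_-=-2P(P+\alpha).
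\end{equation}
We shall use three symmetries, which act on $(y,\alpha,\beta)$ by
$$
\mathcal T_1:(-y,-\alpha,-\beta),\qquad
\mathcal T_2:(1/y,-\beta,-\alpha),\qquad
\mathcal T_3:\bigl(iy(e^{i\pi/2}x),\alpha,-\beta\bigr).
$$

\subsection{Autonomous equation}\label{sec:auto}
At $x=\infty$, the system \eqref{eq:system} has the first integral
$$
E=\tfrac12\left(v^2-y^2-y^{-2}\right),\qquad\text{so that}\qquad y'^2=y^4+2Ey^2+1.
$$
It has four equilibria, all with $v=0$: the points $y=\pm1$, where $E=-1$, and $y=\pm i$, where $E=1$. We denote the autonomous time by $t$.

For $E\ne\pm1$, the solutions are elliptic functions of degree two. Put $u=\log y\in\Gamma:=\C/2\pi i\Z$. Since $du=v\,dt$ and $v^2=2(E+\cosh2u)$, a period parallelogram has area
\begin{equation}\label{eq:area}
A(E)=\iint_\Gamma\frac{dA_u}{|E+\cosh 2u|},
\end{equation}
where $dA_u$ is Lebesgue measure. We set $1/A(\pm1)=0$. For $E=-1$, the non-constant solutions are $\pm\tanh(t-t_0)$. The case $E=1$ is obtained from this by $\mathcal T_3$.

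\subsection{Resolution of singularities}
Okamoto's space $\mathcal E(x)$ is covered by five charts. The first is $(y,v)\in\C^*\times\C$. For each $\epsilon=\pm1$, there is a chart $(\eta,\zeta)\in\C^2$ with
\begin{equation}\label{eq:chart}
\eta=\frac1y,\qquad \zeta=y'+\epsilon y^2+(1+\epsilon\alpha)\frac yx.
\end{equation}
In this chart (see Appendix \ref{app:calc}),
\begin{gather}
\eta'=\epsilon-\eta^2\zeta+\frac{(1+\epsilon\alpha)\eta}{x},\qquad
\zeta'=\eta(\zeta^2-1)+\frac{\beta-(2+\epsilon\alpha)\zeta}{x},\label{eq:field}\\
\frac{2h_+}{x^2}=\eta^2\zeta^2-2\epsilon\zeta\Bigl(1+\frac{\alpha\eta}x\Bigr)-\Bigl(\eta-\frac\beta x\Bigr)^2.\label{eq:hchart}
\end{gather}
The last two charts are the images of these under $\mathcal T_2$.

All these formulae are regular at $x=\infty$. The spaces $\mathcal E(x)$, $x\in\C^*\cup\{\infty\}$, therefore form a complex manifold $\mathcal O$ with a holomorphic vector field. Each solution lifts to a holomorphic integral curve $Y(x)\in\mathcal E(x)$ \cite{Ok}. We denote by $\Phi^t$ the flow, which maps $\mathcal E(x)$ to $\mathcal E(x+t)$ for $|t|<|x|$. By continuous dependence on initial values,
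\begin{equation}\label{eq:dep}
Y(x_n)\to Y_\infty\in\mathcal E(\infty)\quad\Longrightarrow\quad Y(x_n+t)\to\Phi^tY_\infty
\end{equation}
locally uniformly for $t\in\C$.

The function $E$ is holomorphic on $\mathcal E(\infty)$. Its fibre $\mathcal C_E$ is the compact curve completing $y'^2=y^4+2Ey^2+1$. For $E\neq\pm1$, the fibre is a torus and a single orbit of $\Phi$. Each singular fibre $\mathcal C_{\pm1}$ consists of two rational curves meeting at two equilibria, and its other two orbits are cylinders.

\subsection{Movable singularities}\label{sec:movable}
The four added charts contain two \emph{pole lines} and two \emph{zero lines}, given by $\eta=0$. The flow is transversal to them. On a pole line, $y$ has a simple pole of residue $\epsilon$, and on a zero line it has a simple zero. By \eqref{eq:hchart}, each torus $\mathcal C_E$ meets each of the four lines once.

The function $h_+$ is regular at the poles of $y$, and $h_-$ at its zeroes. By \eqref{eq:h}, the only singularities of
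\begin{equation}\label{eq:tau}
H=\frac{h_++h_-}{2x}+x
\end{equation}
are thus simple poles of residue $1$, located at the poles and zeroes of $y$. Hence $H=\tau'/\tau$ for a holomorphic function $\tau$, which vanishes exactly at those points.

\section{Special solutions of $\PIII$}\label{s:special}

Here we recall the Riccati solutions and one B\"acklund transformation; see \cite{GLS,Mu}. Let
$$
\kappa=\beta-\alpha,\qquad Z=y'+y^2-1+(1+\alpha)\frac yx.
$$
Then $Z=\zeta-1$ in the chart \eqref{eq:chart} with $\epsilon=1$, and so
\begin{equation}\label{eq:Z}
Z'=\frac{Z(Z+2)}y+\frac{\kappa-2-(\alpha+2)Z}{x}.
\end{equation}
If $\kappa=2$, the Riccati equation $Z=0$ gives solutions of $\PIII$. They are $y=\psi'/\psi$, where $x^{\alpha/2}\psi$ solves the modified Bessel equation of order $\alpha/2$. If $\kappa\ne2$, then $Z\not\equiv0$, and the formula
\begin{equation}\label{eq:back}
\mathcal S:\qquad\frac1{\tilde y}=\frac1y+\frac{\kappa-2}{xZ},\qquad(\tilde\alpha,\tilde\beta)=(\beta-2,\alpha+2)
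\end{equation}
defines a solution $\tilde y$ with the new parameters. This transformation leaves $Z$ unchanged and is an involution (see Appendix \ref{app:calc}).

\begin{definition}\label{def:classical}
A solution is \emph{of Bessel type} if it is not rational and is obtained from a solution of $Z=0$ by finitely many of the transformations $\mathcal T_1$, $\mathcal T_2$, $\mathcal T_3^{\pm1}$, $\mathcal S$. It is \emph{classical} if it is rational or of Bessel type.
\end{definition}

Solutions of Bessel type can occur only if $\beta-\alpha$ or $\beta+\alpha$ lies in $2+4\Z$, because each of the transformations preserves this condition.

\begin{lemma}\label{lem:back}
Let $\kappa\neq2$, and suppose that $y=y_0+O(1/x)$ in an open range of directions, where $y_0^4=1$. In that range, $\tilde y\to-y_0$ if $y_0=\pm1$, and $\tilde y\to y_0$ if $y_0=\pm i$.
\end{lemma}
\begin{proof}
If $y_0=\pm1$, Cauchy's estimates give $Z=O(1/x)$ and $Z'=O(1/x^2)$. Then \eqref{eq:Z} shows that $xZ\to-y_0(\kappa-2)/2$, so $1/\tilde y\to y_0-2y_0$. If $y_0=\pm i$, then $Z\to-2$.
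\end{proof}

\section{Behaviour near the infinity set}\label{s:inf}

A point approaches the infinity set of \cite{JR} when it leaves every compact subset of the space of initial values. In this section we measure that approach by a single smooth function, and we bound the function along solutions.

Fix a smooth, odd, non-decreasing function $\chi$ on $\mathbb R$ such that $\chi'(0)>0$, $\chi'\le1/100$, and $\chi=1$ on $[200,\infty)$. In formulae, $\chi$ and $\chi'$ are evaluated at $\log|y|$. Define
$$
V=\frac{1+\chi}2\,h_++\frac{1-\chi}2\,h_-,\qquad W=\frac V{x^2}.
$$
Since $V=h_+$ for large $|y|$ and $V=h_-$ for small $|y|$, the function $W$ is smooth on all of $\mathcal O$. It equals $E$ on $\mathcal E(\infty)$, and we call it the \emph{energy}. It is preserved by $\mathcal T_1$ and $\mathcal T_2$, while $\mathcal T_3$ replaces $W(x)$ by $-W(e^{i\pi/2}x)$. Explicitly,
\begin{equation}\label{eq:V}
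2V=p^2+2\chi p+1-(P+\alpha)^2-(Q-\beta)^2.
\end{equation}

\begin{lemma}\label{lem:proper}
For each $M$, the set $\{|x|\ge2,\ |W|\le M\}\subset\mathcal O$ is compact.
\end{lemma}
\begin{proof}
Take a sequence in this set along which $x$ and $y$ converge on the Riemann sphere. If the limit of $y$ lies in $\C^*$, then $v$ is bounded by \eqref{eq:V}. Otherwise we may assume, using $\mathcal T_2$, that $y\to\infty$, so that $W=h_+/x^2$. At points of the pole lines, $\zeta$ is bounded by \eqref{eq:hchart}. At other points, put $m_\epsilon=v+1/x+\epsilon(y+\alpha/x)$. Then
$$
m_+m_-=2W+(1/y-\beta/x)^2=O(1),\qquad m_+-m_-=2(y+\alpha/x).
$$
Hence one of the $m_\epsilon$ is $O(1/y)$, and the coordinate $\zeta=ym_\epsilon$ is bounded. In each case a subsequence converges.
\end{proof}

\begin{lemma}\label{lem:dV}
Along any solution,
\begin{equation}\label{eq:dV}
dV=G\,ds+\chi'p\,\re(p\,ds),\qquad G=(1+\chi)Q(\beta-Q)-(1-\chi)P(P+\alpha).
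\end{equation}
Moreover, with $C$ depending only on $\alpha$, $\beta$ and $\chi$,
\begin{gather}
|p|^2\le4|V|+C(1+|P|^2+|Q|^2),\label{eq:p}\\
|dV|\le\left(\tfrac1{25}|V|+C(1+r^2)\right)|ds|.\label{eq:gron}
\end{gather}
\end{lemma}
\begin{proof}
Equation \eqref{eq:dV} follows from \eqref{eq:h} and $d\log|y|=\re(p\,ds)$. Inequality \eqref{eq:p} follows from \eqref{eq:V} and $2|p|\le\frac12|p|^2+2$. We have $|Q|\le e^{200}r$ where $\chi\ne-1$, and $|P|\le e^{200}r$ where $\chi\neq1$. Thus $G=O(r+r^2)$, and both bounds hold where $\chi'\neq0$. Now \eqref{eq:p} and $\chi'\le1/100$ give \eqref{eq:gron}.
\end{proof}

\begin{theorem}\label{th:estimate}
There is a constant $C_0$, independent of the solution, such that every solution satisfies
$$
|V|\le C_0r^2+C_1e^{(|\sigma|+|\theta|)/25}\qquad\text{for all } s\in\C,
$$
with a constant $C_1$ depending on the solution.
\end{theorem}
\begin{proof}
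Gronwall's inequality, applied to \eqref{eq:gron} along the imaginary $s$-axis, gives $|V|=O(e^{|\theta|/25})$ there. Apply it again along the horizontal segment from $i\theta$ to $s$. The inhomogeneous term contributes $O(e^{|\sigma|/25})$ if $\sigma\le0$. If $\sigma\geq0$, it contributes at most $2C\int_0^\sigma e^{(\sigma-t)/25}e^{2t}dt\le C_0r^2$.
\end{proof}

Combining this theorem with \eqref{eq:gron} and Lemma \ref{lem:proper}, we obtain the following.

\begin{corollary}\label{cor:compact}
In each sector $S_I$, the energy $W$ is a bounded Lipschitz function of $s$, and $Y(S_I)$ is relatively compact in $\mathcal O$.
\end{corollary}

We shall also need one fact about the origin.

\begin{proposition}\label{prop:origin}
A solution which is single-valued on $\C^*$ is meromorphic at $x=0$.
\end{proposition}
\begin{proof}
Suppose that it is not. Let $V_0(\sigma)$ be the mean of $V$ on the circle $|x|=e^\sigma$. By \eqref{eq:dV}, $(\partial_\sigma+i\partial_\theta)V=\chi'|p|^2$, so
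$$
V_0'(\sigma)=\frac1{2\pi}\int_0^{2\pi}\chi'|p|^2\,d\theta.
$$
By Picard's theorem, $y$ takes all but two values infinitely often near $0$. Since $|p|^2$ is the Jacobian of $s\mapsto\log y$, it follows that $\re V_0\to-\infty$ as $\sigma\to-\infty$, while $\im V_0$ is constant.

By \eqref{eq:gron}, on a small circle we have $|V-V_0|\le\frac\pi{25}\max|V|+O(1)$, and hence $|V-V_0|\le|V_0|/6$. There is therefore a single-valued root $q=\sqrt{2V}$ on the circle, with $|\arg q-\pi/2|\le1/10$ and $|q|$ uniformly large. Where $\chi'\ne0$, equation \eqref{eq:V} gives $p=\pm q+O(1)$. So, by \eqref{eq:dV},
$$
\re\partial_\theta q=\chi'\bigl(\re(iq)+O(1)\bigr)+o(1)\le-\tfrac12\chi'|p|+o(1).
$$
Integrating around the circle, we obtain $\int\chi'|p|\,d\theta\to0$.

This integral bounds the variation of $\chi(\log|y|)$ on the circle. By Picard's theorem, there are arbitrarily small circles containing a point with $|y|=1$. On these, $\log|y|\to0$ uniformly, so $\chi'|p|\to\infty$ uniformly. This is a contradiction.
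\end{proof}

\section{Behaviour along rays}\label{s:rays}

In this section we average the derivative of the energy and deduce that the energy converges in every direction.

\subsection{The Boutroux curve}
Write $\sgn w=w/|w|$, and define
$$
g(E)=\frac1{2\pi}\lim_{M\to\infty}\iint_{u\in\Gamma,\ |\re u|\le M}\sgn(E+\cosh2u)\,dA_u.
$$

\begin{lemma}\label{lem:g}
The map $g$ is an odd homeomorphism of $\C$ with $g(1)=1$, and
\begin{equation}\label{eq:mono}
\re\Bigl[\bigl(g(E_1)-g(E_2)\bigr)\overline{(E_1-E_2)}\Bigr]>0\qquad\text{for }E_1\ne E_2.
\end{equation}
\end{lemma}
\begin{proof}
The shift $u\mapsto u+i\pi/2$ reverses the sign of $c=\cosh2u$. Hence $g$ is odd, and
$$
g(E)=\frac1{2\pi}\iint_\Gamma\bigl(\sgn(E+c)-\sgn c\bigr)\,dA_u.
$$
The integrand is bounded by $\min(2,2|E|/|c|)$, so the integral converges and is continuous in $E$. For non-zero $w_1,w_2$, we have
$$
\re\bigl[(\sgn w_1-\sgn w_2)\overline{(w_1-w_2)}\bigr]=(|w_1|+|w_2|)\bigl(1-\cos\arg(w_1/w_2)\bigr).
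$$
Taking $w_j=E_j+c$ proves \eqref{eq:mono}.

The same identity shows that $\re(g(E)\overline{\sgn E})$ is the integral of a non-negative function. If $E\to\infty$ with $\sgn E\to\omega$, that function tends to $(1-\re(\bar\omega\sgn c))/2\pi$, whose integral is infinite. By Fatou's lemma, $|g(E)|\to\infty$. Thus $g$ is continuous, injective and proper, and so it is a homeomorphism by invariance of domain.

Finally, for $u=a+ib$ with $a>0$,
$$
\sgn(1+\cosh2u)=\frac{\cosh u}{\cosh\bar u}=\frac{e^{2ib}+e^{-2a}}{1+e^{-2a}e^{2ib}}.
$$
The mean over $b$ is $e^{-2a}$. As the function is even in $u$, we get $g(1)=2\int_0^\infty e^{-2a}da=1$.
\end{proof}

\begin{definition}\label{def:B}
We put $E_\theta=g^{-1}(e^{-2i\theta})$ and $B=\{E_\theta\mid\theta\in\mathbb R\}$.
\end{definition}

Thus $E_\theta$ runs once around the Jordan curve $B$ when $\theta$ increases by $\pi$. It equals $1$ exactly for $\theta\in\pi\Z$, and $-1$ exactly for $\theta\in\frac\pi2+\pi\Z$.

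\subsection{The averaged equation}
Equation \eqref{eq:dV} and the identity $p\re p=\frac12(p^2+|p|^2)$ give
\begin{equation}\label{eq:radial}
\partial_\sigma W=F_0+e^{-2i\theta}F_1+O(1/r),
\end{equation}
where
$$
F_0=-2W-(1+\chi)y^{-2}-(1-\chi)y^2+\tfrac12\chi'v^2,\qquad F_1=\tfrac12\chi'|v|^2.
$$

Call a continuous function $\varphi$ on $\mathcal O\cap\{|x|\ge2\}$ \emph{admissible} if it vanishes at the four equilibria. Both $F_0$ and $F_1$ are admissible. For $E\ne\pm1$, let $\langle\varphi\rangle(E)$ be the mean of $\varphi$ over $\mathcal C_E$ with respect to area in $t$. Put $\langle\varphi\rangle(\pm1)=0$.

A $\Phi$-invariant probability measure on a torus $\mathcal C_E$ is normalised area. On a singular fibre, such a measure is carried by the equilibria, because the other orbits have infinite area. Therefore
\begin{equation}\label{eq:unique}
\int\varphi\,d\mu=\langle\varphi\rangle(E)\quad\text{for every $\Phi$-invariant probability measure $\mu$ on }\mathcal C_E.
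\end{equation}
Weak limits of invariant measures are invariant, so \eqref{eq:unique} and Lemma \ref{lem:proper} show that $\langle\varphi\rangle$ is continuous on $\C$.

\begin{lemma}\label{lem:means}
We have $\langle F_0\rangle=-4\pi g/A$ and $\langle F_1\rangle=4\pi/A$.
\end{lemma}
\begin{proof}
Let $E\ne\pm1$ and $R(u)=v^2=2(E+\cosh2u)$. The mean of a function $\varphi$ of $u$ is $(2/A)\iint_\Gamma\varphi\,|R|^{-1}dA_u$. This gives $\langle F_1\rangle=A^{-1}\iint_\Gamma\chi'\,dA_u=4\pi/A$.

On $\mathcal C_E$ we have $F_0=-R+\frac12(\chi R_u+\chi'R)$. With $\partial_u$ denoting the Wirtinger derivative, this reads
$$
F_0/|R|=-\sgn R+\partial_u(\chi\sgn R).
$$
Integrate over $|\re u|\le M$ and apply Green's formula to the last term. The zeroes of $R$ contribute nothing, since $\sgn R$ is bounded. The boundary integrals tend to zero, since $\sgn R\to e^{\pm2i\im u}$ as $\re u\to\pm\infty$. Hence $\langle F_0\rangle=-(2/A)\,2\pi g$.
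\end{proof}

\begin{remark}
On a torus $\mathcal C_E$ we have $d(\chi v)=(v^2+F_0)\,dt+F_1\,d\bar t$, and $v^2dt$ has no residues. Integrating over a period $\omega$ and averaging over the initial point gives
$$
\oint v^2dt=\frac{4\pi}{A}\,(g\omega-\bar\omega).
$$
So $g(E)=e^{-2i\theta}$ is equivalent to Boutroux's equations, which require $\re(e^{i\theta}\oint v^2dt)=0$ on all cycles. In particular, $2E_\theta$ is the modulus $A_\theta$ of \cite{Sh22}.
\end{remark}

In the rest of this section, $W$ and $Y$ are regarded as functions of $s$. By Corollary \ref{cor:compact}, every real sequence $\sigma_n\to\infty$ has a subsequence along which
\begin{equation}\label{eq:Winf}
W(\sigma_n+s)\to W_\infty(s)\quad\text{locally uniformly on }\C.
\end{equation}

\begin{lemma}[Averaging]\label{lem:avg}
If \eqref{eq:Winf} holds and $\varphi$ is admissible, then $\varphi(Y(\sigma_n+s))$ converges to $\langle\varphi\rangle(W_\infty(s))$ weak-$*$ in $L^\infty$ on each bounded set.
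\end{lemma}
\begin{proof}
Fix $s_0$. Let $\Delta_n$ be the disc with centre $\sigma_n+s_0$ and radius $e^{-\sigma_n/2}$, and let $\mu_n$ be the image under $Y$ of normalised area on $\Delta_n$. These measures are carried by one compact set, and any weak limit $\mu$ is carried by $\mathcal C_{W_\infty(s_0)}$.

Fix $t\in\C$, and translate $s$ by $te^{-\sigma_n-s_0}$. This changes $x$ by $t+o(1)$, uniformly on $\Delta_n$, and moves $\Delta_n$ by a vanishing fraction of its radius. By \eqref{eq:dep}, $\mu$ is invariant under $\Phi^t$. So \eqref{eq:unique} gives $\int\varphi\,d\mu_n\to\langle\varphi\rangle(W_\infty(s_0))$.

We have shown that the locally bounded functions $\varphi(Y(\sigma_n+s))$ converge pointwise after being averaged over discs of shrinking radius. The same averaging changes an integrable test function by $o(1)$ in $L^1$. The claim follows by dominated convergence.
\end{proof}

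By \eqref{eq:radial} and the last two lemmas, every limit $W_\infty$ satisfies
\begin{equation}\label{eq:avg}
\partial_\sigma W_\infty=\frac{4\pi}{A(W_\infty)}\bigl(g(E_\theta)-g(W_\infty)\bigr)
\end{equation}
in the sense of distributions. The right-hand side is continuous, so the equation holds classically on each horizontal line.

For $k\in\Z$, let $\Pi_k=\bigl((k-1)\frac\pi2,(k+1)\frac\pi2\bigr)$. We refer to this range of directions as a \emph{half-plane}.

\begin{theorem}\label{th:rays}
For every solution, the limit $\hE(\theta)=\lim_{\sigma\to\infty}W(\sigma+i\theta)$ exists, locally uniformly in $\theta\in\mathbb R$. Call $\Pi_k$ \emph{truncated} if $\hE\equiv(-1)^{k+1}$ on $\Pi_k$. The truncated half-planes are pairwise disjoint, and $\hE(\theta)=E_\theta$ for all $\theta$ outside them.
\end{theorem}
\begin{proof}
Fix $\theta$ and put $d(\sigma)=|W(\sigma+i\theta)-E_\theta|^2$. By \eqref{eq:avg} and \eqref{eq:mono}, each limit $f(\sigma)=W_\infty(\sigma+i\theta)$ satisfies
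\begin{equation}\label{eq:lyap}
\frac{d}{d\sigma}|f-E_\theta|^2<0\qquad\text{wherever }f\notin\{E_\theta,1,-1\}.
\end{equation}

Suppose that $d$ does not converge. Choose $c<c'$ strictly between its lower and upper limits, with $c\ne|E_\theta\pm1|^2$. There are intervals $[\sigma_n,\sigma_n']$ tending to infinity on which $d\ge c$, with $d(\sigma_n)=c$ and $d(\sigma'_n)=c'$. Their lengths are bounded below, because $W$ is Lipschitz. Passing to a limit \eqref{eq:Winf}, we obtain $f$ with $|f(0)-E_\theta|^2=c$ and $|f-E_\theta|^2\ge c$ on a right neighbourhood of $0$. This contradicts \eqref{eq:lyap}.

So $d$ converges, and $|f-E_\theta|$ is constant for every limit $f$. By \eqref{eq:lyap}, all cluster values of $W(\sigma+i\theta)$ lie in $\{E_\theta,1,-1\}$. The cluster set is connected, so it is a single point. The Lipschitz bound makes the convergence locally uniform and $\hE$ continuous.

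On $\Pi_k$ we have $E_\theta\ne(-1)^{k+1}$. The subset of $\Pi_k$ where $\hE=(-1)^{k+1}$ is therefore both open and closed in $\Pi_k$. If $\hE(\theta)\ne E_\theta$, then $\hE(\theta)=(-1)^{k+1}$ for some $k$ with $\theta\in\Pi_k$, and so $\Pi_k$ is truncated. Finally, $\Pi_k$ meets only $\Pi_{k\pm1}$, where truncation would require the opposite value of $\hE$.
\end{proof}

\section{Behaviour near the singular fibres}\label{s:sing}

We now show that a solution tends to an equilibrium in each truncated half-plane, and that only classical solutions have four such half-planes in a row. Using $\mathcal T_3$, we can move any truncated half-plane to $\Pi_0$.

\begin{lemma}[Strings of poles and zeroes]\label{lem:string}
Suppose that $\hE=-1$ on a compact interval $I$.
\begin{enumerate}
\item For each $\delta_0>0$, and each pole $\xi\in S_I$ of sufficiently large modulus, there are poles within $\delta_0$ of $\xi+i\pi$ and of $\xi-i\pi$. The same holds for zeroes.
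\item Either $Y$ converges to an equilibrium in $S_I$, or $y$ has infinitely many poles and infinitely many zeroes within a bounded distance of $S_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_n\to\infty$ in $S_I$. By Corollary \ref{cor:compact} and \eqref{eq:dep}, a subsequence of $y(x_n+t)$ converges to $\pm1$ or to $\pm\tanh(t-t_0)$. Hurwitz's theorem gives (1). It also gives the second alternative in (2) if some limit is non-constant. Otherwise all limit points of $Y$ are equilibria, and there is only one because $S_I\cap\{r\ge r_0\}$ is connected.
\end{proof}

The functions $a_\pm=v\pm(y-1/y)$ vanish at the equilibria $y=\pm1$. With $c_0=(\alpha^2+\beta^2-1)/2$, they satisfy (see Appendix \ref{app:calc})
\begin{gather}
a_\pm'=\pm\Bigl(y+\frac1y\Bigr)a_\pm+\frac{\alpha y+\beta/y-v}x,\label{eq:a}\\
H=\frac x2\,a_+a_--\alpha y+\frac\beta y-\frac{c_0}x,\qquad
H'=-\frac{a_+^2+a_-^2}4+\frac{c_0}{x^2}.\label{eq:H}
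\end{gather}

\begin{proposition}\label{prop:trunc}
If $\Pi_0$ is truncated, there is $\epsilon=\pm1$ such that, in $\Pi_0$,
$$
y=\epsilon+O(1/x),\qquad v=O(1/x),\qquad H=\epsilon\kappa+O(1/x).
$$
\end{proposition}
\begin{proof}
Let $\mathcal U$ be the set where $|v|<1/10$ and $|y-\epsilon|<1/10$ for one of the signs $\epsilon$. There $\re\epsilon(y+1/y)\ge1$. Suppose that $Y\in\mathcal U$ on a real interval $[b_1,b_2]$ with $b_1\ge2$. Integrating \eqref{eq:a} backwards for $a_\epsilon$ and forwards for $a_{-\epsilon}$, we find
\begin{equation}\label{eq:hyp}
|a_+|+|a_-|\le C\bigl(e^{-(x-b_1)}+e^{-(b_2-x)}+1/x\bigr)\qquad\text{on }[b_1,b_2].
\end{equation}

\emph{Step 1: $Y$ converges on the positive real axis.} Suppose that it does not. Then it has a limit point which is not an equilibrium. Call a real $x$ a \emph{crossing} if $|(1+y)/(1-y)|=1$ there. For $f=\pm\tanh(t-t_0)$, we have $|(1+f)/(1-f)|=e^{\pm2\re(t-t_0)}$, which passes through $1$ exactly once on the real line, and does so transversally. By compactness and \eqref{eq:dep}, we obtain three facts:
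\begin{itemize}
\item the large crossings form an infinite sequence $x_1<x_2<\cdots$, with gaps $\ell_n=x_{n+1}-x_n\to\infty$;
\item every limit of $y(x_n+t)$ has the form $\pm\tanh(t-ic)$ with $c$ real;
\item there is $M$ such that $Y\in\mathcal U$ on $[x_n+M,x_{n+1}-M]$ for all large $n$.
\end{itemize}
For the last fact, note that a sequence of real points outside $\mathcal U$ has a non-constant limit, and so has a subsequence within a bounded distance of the crossings.

Let $\xi_n=(x_n+x_{n+1})/2$ and fix $L>M$. Along a subsequence on which $y(x_n+t)\to\pm\tanh(t-ic)$, equation \eqref{eq:H} gives
$$
H'(x_n+t)\to-\frac4{\sinh^22(t-ic)}=\frac{d}{dt}\,2\coth2(t-ic)
$$
away from the poles of the limit. Integrating along a path which avoids these poles, we get
$$
H(x_n+L)-H(x_n-L)=4+O(e^{-4L})+o(1).
$$
By \eqref{eq:H} and \eqref{eq:hyp}, the integrals of $|H'|$ over $[\xi_{n-1},x_n-L]$ and $[x_n+L,\xi_n]$ are $O(e^{-2L}+1/x_{n-1})$. Since $L$ is arbitrary, $H(\xi_n)-H(\xi_{n-1})\to4$. Therefore $H(\xi_n)/n\to4$.

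On the other hand, \eqref{eq:H} and \eqref{eq:hyp} give $|H(\xi_n)|\le C(1+\xi_ne^{-\ell_n})$. As $\ell_n\to\infty$, there are infinitely many $n$ with $\ell_n=\max_{j\le n}\ell_j$. For these, $\xi_n\le x_1+n\ell_n$, and so $H(\xi_n)/n\to0$. This is a contradiction.

\emph{Step 2: $Y$ converges in $\Pi_0$.} Suppose that $y$ has arbitrarily large zeroes $\xi$ in a sector $|\theta|\le\theta_0<\pi/2$. Apply Lemma \ref{lem:string}(1) repeatedly, moving from $\xi$ towards the real axis. At most $|\im\xi|/3$ steps bring us within distance $4$ of that axis. If $\delta_0$ is small in terms of $\theta_0$, all these zeroes have real part at least $\frac12\re\xi$, so they stay in a fixed sector in $\Pi_0$ where the lemma applies. But Step 1 and \eqref{eq:dep} show that there are no large zeroes within distance $4$ of the real axis. So each sector in $\Pi_0$ has finitely many zeroes, and Lemma \ref{lem:string}(2) gives convergence to an equilibrium $y=\epsilon$.

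\emph{Step 3: the rate.} For $|\theta|\le\theta_0$ and large $r$, we have $\re\bigl(\epsilon e^{i\theta}(y+1/y)\bigr)\ge\cos\theta_0$. The argument for \eqref{eq:hyp}, applied on each ray with $b_2\to\infty$, gives $a_\pm=O(1/x)$. The estimates for $y$ and $v$ follow, and \eqref{eq:H} gives the one for $H$.
\end{proof}

\begin{lemma}[Adjacent half-planes]\label{lem:adj}
Suppose that $\Pi_0$ and $\Pi_2$ are truncated, and that $y$ tends to $\epsilon_0$ and $\epsilon_2$ in them respectively. Let $\Sigma$ be the sector $|\theta-\pi/2|\le\pi/5$.
\begin{enumerate}
\item If $\epsilon_0=\epsilon_2$, then $Y$ converges in $\Sigma$.
\item If $\epsilon_0\ne\epsilon_2$, then $\re(\epsilon_0\kappa)\ge0$. Moreover, for large $r$, the numbers of poles and of zeroes of modulus at most $r$ in $\Sigma$ lie between two positive multiples of $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
By continuity, $\hE=-1$ on $[-\pi/2,3\pi/2]$. We begin with three observations.

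First, suppose that $Y$ does not converge in $\Sigma$. By Lemma \ref{lem:string}(2) and Proposition \ref{prop:trunc}, there are large poles with arguments tending to $\pi/2$. Starting from one of them, Lemma \ref{lem:string}(1) produces poles with $\xi_{j+1}-\xi_j\to i\pi$. Thus there is a string of poles $\xi_j\sim i\pi j$, and likewise a string of zeroes.

Second, let $X(t)=\int_0^t\chi\ge0$. The function $\log|\tau|+X(\log|y|)$ is smooth, and its differential is
$$
\re\bigl((H+\chi v)\,dx\bigr)=\re\bigl(x(W+1)\,dx\bigr).
$$
Hence $\log|\tau|\le Cr^2$ in $\Sigma$. As the opening of $\Sigma$ is less than $\pi/2$, the Phragm\'en--Lindel\"of principle applies in $\Sigma$ to functions of such growth. By Proposition \ref{prop:trunc},
\begin{equation}\label{eq:logtau}
\log|\tau|=\re(\epsilon_j\kappa x)+O(\log r)\qquad\text{on each ray in }\Pi_j,\quad j=0,2.
\end{equation}

Third, let $\Delta_R$ be the disc with centre $x_R=Re^{i(\pi/2-1/10)}$ and radius $R/5$. For large $R$, the concentric disc of radius $2R/5$ lies in $\Sigma$. Also, $\Delta_R$ contains a neighbourhood, of width comparable to $R$, of the segment from $0.9iR$ to $1.1iR$.

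(1) Put $f=\tau e^{-\epsilon_0\kappa x}$. By \eqref{eq:logtau} and the Phragm\'en--Lindel\"of principle, $\log|f|\le C\log r$ in $\Sigma$, while $\log|f(x_R)|\ge-C\log R$. By Jensen's formula, $\tau$ has $O(\log R)$ zeroes in $\Delta_R$. This excludes a string, so $Y$ converges.

(2) Here $Y$ does not converge, and the strings give the lower bounds. The argument used for (1) now gives $\log|\tau|\le Cr$ in $\Sigma$, and $O(R)$ zeroes of $\tau$ in $\Delta_R$. The discs with $R=1.1^j$ cover the distant part of a narrow sector about the imaginary axis, and the rest of $\Sigma$ contains finitely many poles and zeroes. Summing over $j$ gives the upper bounds.

Let $k=\re(\epsilon_0\kappa)$. The function $f(x)=\tau(x)\overline{\tau(-\bar x)}$ is holomorphic in $\Sigma$, where $-\bar x$ is given the argument $\pi-\theta$. By \eqref{eq:logtau},
$$
\log|f|=2k|\re x|+O(\log r)\qquad\text{on each ray in $\Sigma$ with }\theta\ne\pi/2.
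$$
Suppose that $k<0$, and put $m=2|k|\tan(\pi/6)$. Then $fe^{-imx}$ is bounded on the boundary of $\Sigma$ and unbounded on the ray $\theta=\pi/2-\pi/7$. This contradicts the Phragm\'en--Lindel\"of principle.
\end{proof}

The next lemma is a form of the uniqueness of tritronqu\'ee solutions; compare \cite{LDT,Xia}.

\begin{lemma}\label{lem:uniq}
If two solutions with the same parameters converge to the same equilibrium $y=\pm1$ in $S_{[0,\pi]}$, then they coincide.
\end{lemma}
\begin{proof}
On the positive axis, the difference of the two vectors $(y,v)$ satisfies a linear system whose matrix tends to a constant matrix with eigenvalues $\pm2$. By Perron's theorem \cite[Chapter IV]{Co}, each non-zero solution of such a system has exponential growth rate $2$ or $-2$. The difference tends to zero, so it decays exponentially. A bounded holomorphic function on $\{\im x\ge0,\ |x|\ge R\}$ which decays exponentially on the positive axis vanishes identically, because its logarithmic integral diverges.
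\end{proof}

\begin{theorem}\label{th:rigid}
For a solution $y$ of $\PIII$, the following are equivalent:
\begin{enumerate}
\item $y$ is classical;
\item $\hE$ is constant on $\mathbb R$;
\item $\hE$ is constant on an interval of length greater than $3\pi$.
\end{enumerate}
If $y$ is of Bessel type, the interior of each such interval contains the common edge of two truncated half-planes in which $y$ has different limits.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). If $y$ is rational, all limits of $y(x_n+t)$ equal the constant $y(\infty)$, which must then be an equilibrium. If $Z\equiv0$, all limits satisfy $f'=1-f^2$, so $\hE\equiv-1$. The symmetries $\mathcal T_j$ preserve property (2). So does $\mathcal S$: if $\hE$ is constant, then every second half-plane is truncated, and by Proposition \ref{prop:trunc} and Lemma \ref{lem:back} the same half-planes are truncated for $\tilde y$.

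The implication (2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). By Theorem \ref{th:rays}, the interior of the interval meets four consecutive truncated half-planes. We may take them to be $\Pi_0,\Pi_2,\Pi_4,\Pi_6$.

Suppose first that $y$ has the same limit in all four. By Lemma \ref{lem:adj}(1), $Y$ converges in $S_{[0,3\pi]}$. Lemma \ref{lem:uniq} then gives $y(e^{2\pi i}x)=y(x)$. So $y$ is single-valued and bounded near $\infty$. By Proposition \ref{prop:origin}, it is rational.

Otherwise, two adjacent half-planes carry different limits, and $y$ is not rational. After applying $\mathcal T_3$ and $\mathcal T_1$, we may assume that $y\to1$ in $\Pi_0$ and $y\to-1$ in $\Pi_2$. By Lemma \ref{lem:adj}(2), $\re\kappa\ge0$. If $\kappa\neq2$, Lemma \ref{lem:back} shows that the solution $-\tilde y$ has the same two limits. Its parameters are $(2-\beta,-\alpha-2)$, so $\kappa$ has been replaced by $\kappa-4$.

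As the real part of $\kappa$ must remain non-negative, finitely many such steps lead to a solution with $\kappa=2$. For that solution, \eqref{eq:Z} reads $Z'=(2+o(1))Z$ on the positive axis. Since $Z\to0$ there, $Z\equiv0$. Hence $y$ is of Bessel type.

The last assertion follows from the same two cases.
\end{proof}

\section{The limit set}\label{s:limit}

We can now identify the limit set and count the poles and zeroes. Since solutions are branched, we adapt the definition in \cite{JR} by keeping track of the direction.

\begin{definition}
For a compact interval $I$, the \emph{limit set} $\Omega_I\subset\mathcal E(\infty)$ of a solution consists of all limits of sequences $Y(x_n)$ with $|x_n|\to\infty$ and $\operatorname{dist}(\arg x_n,I)\to0$. The \emph{full limit set} is $\Omega=\bigcup_I\Omega_I$.
\end{definition}

\begin{theorem}\label{th:limit}
Let $y$ be a solution of $\PIII$.
\begin{enumerate}
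\item If $y$ is rational, then $\Omega$ is one equilibrium.
\item If $y$ is of Bessel type, then $\Omega$ is a singular fibre or one of the two components of such a fibre.
\item In all other cases, $\Omega=E^{-1}(B)$. Moreover, $\Omega_I=E^{-1}(B)$ for every interval $I$ of length at least $7\pi$.
\end{enumerate}
For any interval $I$ on which $\hE$ is not constant, $\Omega_I=E^{-1}\bigl(\hE(I)\bigr)$.
\end{theorem}
\begin{proof}
The set $\Omega_I$ is closed, and it is $\Phi$-invariant by \eqref{eq:dep}. By Theorem \ref{th:rays} and Corollary \ref{cor:compact}, it is contained in $E^{-1}(\hE(I))$ and meets $\mathcal C_{\hE(\theta)}$ for each $\theta\in I$. If $\hE(\theta)\ne\pm1$, that fibre is one orbit, so it lies in $\Omega_I$. If $\hE$ is not constant on $I$, the values other than $\pm1$ are dense in the connected set $\hE(I)$. The holomorphic function $E$ is an open map, so the corresponding fibres are dense in $E^{-1}(\hE(I))$. This proves the last statement.

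Part (1) was shown in the proof of Theorem \ref{th:rigid}. For (2), that theorem shows that $\Omega$ lies in one singular fibre, and that $Y$ fails to converge in some sector. So $\Omega$ contains one or both of the cylindrical orbits of the fibre, together with their closures.

For (3), recall that $E_\theta$ has period $\pi$ and that truncated half-planes have length $\pi$. By Theorem \ref{th:rays}, $\hE$ therefore runs around $B$ in the same way as $E_\theta$, except that it may pause on reaching $1$ or $-1$. By Theorem \ref{th:rigid}, each pause has length at most $3\pi$. A full circuit thus takes at most $\pi+2\cdot3\pi$. Hence $\hE(I)=B$ whenever $I$ has length at least $7\pi$.
\end{proof}

\begin{theorem}\label{th:poles}
Let $y$ be any solution of $\PIII$ and $I$ any compact interval. For each of the two pole lines and each of the two zero lines, the number of points $x\in S_I$ with $|x|\le r$ at which $Y$ meets that line is
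\begin{equation}\label{eq:count}
\frac{r^2}2\int_I\frac{d\theta}{A(\hE(\theta))}+o(r^2).
\end{equation}
The integrand is $1/A(E_\theta)$ outside the truncated half-planes, and zero in them.

Suppose that $I$ is longer than $3\pi$. If $y$ is not classical, the integral is positive. If $y$ is of Bessel type, the numbers of poles and of zeroes lie between two positive multiples of $r$ for large $r$. In particular, every non-rational solution has infinitely many poles and zeroes in $S_I$.
\end{theorem}
\begin{proof}
Let $\mathcal L$ be one of the four lines. Choose a continuous function $\psi\ge0$, compactly supported in the open unit disc, with integral $1$. On $\mathcal O\cap\{|x|\ge2\}$, define
$$
\varphi(Y)=\sum_{t:\ \Phi^tY\in\mathcal L}\psi(t).
$$
The flow is transversal to $\mathcal L$, so $\varphi$ is continuous. It vanishes at the equilibria, so it is admissible. Each torus $\mathcal C_E$ meets $\mathcal L$ once, and therefore $\langle\varphi\rangle=1/A$.

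By Corollary \ref{cor:compact} and transversality, the number of intersections in a unit disc is uniformly bounded in each sector. So the number to be counted differs by $O(r)$ from the area integral of $\varphi(Y(x))$ over $S_I\cap\{|x|\le r\}$. By Theorem \ref{th:rays}, \eqref{eq:Winf} holds for every sequence $\sigma_n\to\infty$, with $W_\infty=\hE(\theta)$. Since $\varphi(Y)$ is bounded in $S_I$, Lemma \ref{lem:avg} shows that the area integral divided by $r^2$ tends to
$$
\int_I\int_{-\infty}^0\frac{e^{2\sigma}}{A(\hE(\theta))}\,d\sigma\,d\theta.
$$
This proves \eqref{eq:count}.

The integral vanishes only if $\hE$ is constant on $I$. If $I$ is longer than $3\pi$, Theorem \ref{th:rigid} then shows that $y$ is classical. For solutions of Bessel type, the bounds follow from the last assertion of that theorem, Proposition \ref{prop:trunc} and Lemma \ref{lem:adj}.
\end{proof}

\begin{remark}
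The number $3\pi$ cannot be lowered in the last statement of Theorem \ref{th:poles}. For $(\alpha,\beta)=(0,2)$, the non-rational solution $y=-K_1(x)/K_0(x)$ tends to $-1$ for $|\theta|<3\pi/2$. All its poles have residue $1$, so it misses one of the pole lines. Riccati solutions must therefore be excluded from the statement in \cite[Section 5]{JR} that each non-rational solution meets both pole lines. We do not claim that the number $7\pi$ in Theorem \ref{th:limit} is optimal.
\end{remark}

Finally, consider the meromorphic function $w(s)=y(e^s)$. Up to a factor $e^s$ and a rescaling, it is a modified third Painlev\'e transcendent. Shimomura \cite{Sh04} bounded the Nevanlinna characteristic of these functions by $T(\rho,w)=O(e^{\Lambda\rho})$ for some $\Lambda$. In our normalisation, the exact exponent is $2$.

\begin{corollary}\label{cor:growth}
For every non-classical solution, there are $c,C>0$ such that
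$$
c\,\rho^{-1}e^{2\rho}\le T(\rho,w)\le C\rho^{-1/2}e^{2\rho}
$$
for all large $\rho$. The upper bound holds for all solutions, and its order of magnitude cannot be improved.
\end{corollary}
\begin{proof}
By \eqref{eq:p} and Theorem \ref{th:estimate}, the squared spherical derivative of $w$ satisfies
$$
\frac{|p|^2}{(|y|+|y|^{-1})^2}\le C\bigl(e^{2\sigma}+e^{|s|}\bigr).
$$
On the disc $|s|\le\rho$ we have $2\sigma\le2\rho-\theta^2/\rho$, so the integral of this function over the disc is $O(\rho^{1/2}e^{2\rho})$. The Ahlfors--Shimizu formula gives the upper bound.

By Theorem \ref{th:poles} with $I=[-2\pi,2\pi]$, a non-classical solution has at least $ce^{2\rho}$ poles with $|s|\le\rho-1$. Each contributes at least $1/\rho$ to the integrated counting function, and this gives the lower bound.

If the solution is also single-valued, the same count applies in each of the strips of width $4\pi$ that fill the region $|\theta|\le\rho^{1/2}$, $\sigma\le\rho-2$. Then $T(\rho,w)\ge c\rho^{-1/2}e^{2\rho}$. An example is the solution with $\alpha=\beta=0$ which is holomorphic at the origin with $y(0)=2$. It is obtained by iteration from
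$$
u(x)=\log2+2\int_0^xt\log(x/t)\sinh2u(t)\,dt.
$$
Its parameters exclude Bessel type. It is not rational either, because for $\alpha=\beta=0$ Lemma \ref{lem:uniq} shows that a rational solution is one of the constants $\pm1,\pm i$.
\end{proof}

\appendix
\section{Calculations for the Painlev\'e vector field}\label{app:calc}

\subsection{The charts at the pole lines}
Put $m=\eta\zeta=v+\epsilon y+(1+\epsilon\alpha)/x$. The first equation of \eqref{eq:field} is $\eta'=-\eta v$. From \eqref{eq:system},
$$
m'=\Bigl(\epsilon y-\frac1x\Bigr)m+\frac{\beta\eta}x-\eta^2.
$$
Substituting this in $\zeta'=v\zeta+ym'$ gives the second equation. Formula \eqref{eq:hchart} follows from
$$
2h_+/x^2=m\bigl(m-2\epsilon(y+\alpha/x)\bigr)-(\eta-\beta/x)^2.
$$

\subsection{The B\"acklund transformation}
Take $\epsilon=1$, and put $k=(\kappa-2)/(xZ)$ and $\tilde\eta=\eta+k$. By \eqref{eq:Z},
$$
k'=\frac{(1+\alpha)k}x-k\eta(Z+2)-k^2.
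$$
Adding this to the first equation of \eqref{eq:field}, and using $kZ=(\kappa-2)/x$ and $\zeta=Z+1$, we obtain
$$
\tilde\eta'=1-\tilde\eta^2\zeta+\frac{(\beta-1)\tilde\eta}x,\qquad
\zeta'=\tilde\eta(\zeta^2-1)+\frac{\alpha+2-\beta\zeta}x.
$$
This is \eqref{eq:field} with parameters $(\beta-2,\alpha+2)$. The transformation fixes $\zeta$ and reverses the sign of $\kappa-2$, so it is an involution.

\subsection{The function $H$}
Equation \eqref{eq:a} follows from \eqref{eq:system} and $(y-1/y)'=v(y+1/y)$. For $h=(h_++h_-)/2$, we have
$$
h=\tfrac12(p^2-P^2-Q^2)-\alpha P+\beta Q-c_0,\qquad
Dh-h=-\tfrac12(p^2+P^2+Q^2)+c_0.
$$
Since $H=h/x+x$ and $H'=(Dh-h)/x^2+1$, these give \eqref{eq:H}.

\section{Notation}\label{app:not}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
symbol & meaning & defined in\\
\hline
$s=\sigma+i\theta$, $S_I$ & $\log x$; sector with directions in $I$ & Section \ref{s:space}\\
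$v,\ p,\ P,\ Q$ & $y'/y,\ xy'/y,\ xy,\ x/y$ & Section \ref{s:space}\\
$\mathcal O,\ Y,\ \Phi^t$ & total space, lifted solution, flow & Section \ref{s:space}\\
$\mathcal C_E,\ A(E)$ & fibre of $E$ and its area & Section \ref{s:space}\\
$H,\ \tau$ & tau function, with $H=\tau'/\tau$ & Equation \eqref{eq:tau}\\
$\kappa,\ Z$ & $\beta-\alpha$; Riccati expression & Section \ref{s:special}\\
$V,\ W=V/x^2$ & smooth Hamiltonian and energy & Section \ref{s:inf}\\
$E_\theta,\ B$ & Boutroux modulus and curve & Definition \ref{def:B}\\
$\hE,\ \Pi_k$ & limiting energy, half-planes & Section \ref{s:rays}\\
\hline
\end{tabular}
\end{center}

\end{document}
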